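# The Kieburg–Guhr determinantal formulas by exchanging one variable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kieburg and Guhr showed that two general families of averages of ratios of characteristic polynomials are determinants of two-point averages. We prove both results by one argument. Take two copies of the integrand and sum the residues of a single rational function. Each residue moves one variable from one copy to the other. The moves of integration variables cancel by symmetry, and the remaining terms are the cofactor expansion of the required determinant.

## 1. Statement and previous work

Commas denote concatenation of lists, $|X|$ is the length of $X$, and $X_{\hat a}$ is $X$ without its $a$-th entry. Put

$$
B(X;Y)=\frac{\prod_{a<a'}(X_{a'}-X_a)\,\prod_{b<b'}(Y_b-Y_{b'})}{\prod_{a,b}(X_a-Y_b)} .
$$

This function is alternating in $X$ and in $Y$. It is $(-1)^{\binom{|X|}{2}}$ times the "square root of the Berezinian" of [KG].

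The *sources* are lists $x,y,\xi,\eta$ of complex numbers, of lengths $k_1,k_2,l_1,l_2$, with $x_a\ne y_b$ and $\xi_a\ne\eta_b$. They are the $\kappa_1,\kappa_2,\lambda_1,\lambda_2$ of [KG]. The weights are locally finite complex measures. We assume only that the moments and Cauchy transforms occurring in the formulas of [KG] converge absolutely. They are listed in §4.1.

**Family I (square-root Berezinian type).** Given weights $g_1,\dots,g_{N_1}$ and $f_1,\dots,f_{N_2}$ on $\mathbb C$, put $n=N_2-N_1$ and

$$
W(x;y)=\int B(x,u;\,y,v)\prod_i dg_i(u_i)\prod_j df_j(v_j). \tag{1}
$$

The integrand equals

$$
B(x;y)\,B(u;v)\,\frac{\prod_b D(y_b)}{\prod_a D(x_a)},\qquad D(t)=\frac{\prod_j(t-v_j)}{\prod_i(u_i-t)} .
$$

Thus $W=(-1)^{\binom{N_1}{2}+k_2N_2}B(x;y)\,Z$, where $Z$ is the integral [KG, (4.1)].

**Family II (squared Vandermonde type).** Given a weight $\mu$ on $\mathbb C^2$, put

$$
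V_N(x;y;\xi;\eta)=\frac1{N!}\int B(x;\,y,z)\,B(\xi;\,\eta,w)\prod_{i=1}^N d\mu(z_i,w_i), \tag{2}
$$

and $V_N=0$ for $N<0$. We omit empty lists from the notation. If $\mu$ is $g(z)\,d^2z$ on the set $w=\bar z$, then $V_N=B(x;y)B(\xi;\eta)\widetilde Z/N!$, where $\widetilde Z$ is the integral [KG, (4.17)].

Fix $d\ge0$. When $k_2-k_1=l_2-l_1$, regard $X=(x,\eta)$ as row labels and $Y=(y,\xi)$ as column labels, and put

$$
W(X;Y)=(-1)^{Nl_1}V_N(x;y;\xi;\eta),\qquad N=d+k_1-k_2 . \tag{3}
$$

**Theorem (Kieburg–Guhr).** *In either family, let $C=W(\emptyset;\emptyset)$. If $|X|=|Y|=k\ge1$, then*

$$
C^{k-1}\,W(X;Y)=\det\big[W(X_a;Y_b)\big]_{a,b=1}^k . \tag{4}
$$

For Family I this is [KG, (4.10)]. For Family II it is [KG, (4.35)], namely

$$
C^{k-1}V_N(x;y;\xi;\eta)=(-1)^{k_2l_2}\det\begin{pmatrix}-V_{d-1}(y_b;\eta_a)&V_d(\xi_b;\eta_a)\\ V_d(x_a;y_b)&V_{d+1}(x_a;\xi_b)\end{pmatrix}. \tag{5}
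$$

To pass from (4) to (5), put the $\eta$-rows first, multiply them by $-1$, and multiply the $\xi$-columns by $(-1)^{d+1}$. The total sign exponent is $Nl_1+k_1l_2+l_2+(d+1)l_1\equiv k_2l_2 \pmod 2$.

Section 2 proves the theorem. Section 3 deduces the formulas for all other numbers of sources. Section 4 checks convergence and rewrites the entries in terms of moments. Together these cover the whole "Main result" section of [KG].

### Known proofs

For Hermitian ensembles, formulas of this kind go back to Uvarov [U], Strahov and Fyodorov [SF], and Baik, Deift and Strahov [BDS]. Borodin and Strahov [BS] proved them by discrete approximation. Borodin, Olshanski and Strahov [BOS] used Schur functions and a generalized Giambelli identity; see [ASW] for polynomial ensembles.

Family II was evaluated by Bergère [B] with biorthogonal polynomials. Harnad and Orlov gave a direct proof by partial fractions, biorthogonality and Cauchy–Binet [HO1], and another by free fermions [HO2].

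The simplest proof I know that covers both families is that of [KG]. It has four steps:

1. Establish the Cauchy–Vandermonde determinant of Basor and Forrester [BF].
2. Integrate to obtain a large bordered determinant. For Family II this needs an extension of Andréief's identity.
3. Take the Schur complement of the moment matrix.
4. Recognize the five resulting kernels as two-point averages.

### What is new

The contribution is the proof. It reaches (4) without any of these four steps, using only that the residues of a rational function sum to zero and that integration variables can be renamed. It needs no determinant evaluation, moment matrix, orthogonal polynomials or operator formalism. The two-point averages appear directly, and nothing has to be invertible.

Identity (E) below is a Plücker relation, known in soliton theory as a form of Hirota's bilinear identity. Deducing a determinant from such a relation by cofactor expansion is standard there [ASvM, Prop. 5.1]. So is pairwise cancellation of residues for soliton tau functions; see [LZ], and [KKN, §4.3] for the operator counterpart. I borrow these ideas but use no result from that theory. I have not seen them applied directly to the integrands (1) and (2).

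## 2. Proof of the theorem

It suffices to prove, for $|X|=k$ and $|Y|=k-1$, that

$$
\sum_{a=1}^k(-1)^{a-1}\,W(X_{\hat a};Y)\,W(X_a;t)=C\;W(X;\,t,Y). \tag{L}
$$

Indeed, (4) is trivial for $k=1$. For $k\ge2$, multiply (L) by $C^{k-2}$. By induction, the left side becomes the expansion of the determinant along its first column.

### 2.1 The exchange identity

For an integer $d$, let $B_d(X;Y)$ equal $B(X;Y)$ if $|Y|-|X|=d$, and $0$ otherwise.

**Lemma.** *For any four lists, $\Phi=B_d$ satisfies the rational identity*

$$
\sum_a(-1)^{a-1}\Phi(X_{\hat a};Y)\,\Phi(X_a,X';\,Y')
=\sum_b(-1)^{b-1}\Phi(X;\,Y'_b,Y)\,\Phi(X';Y'_{\hat b}). \tag{E}
$$

*Proof.* Both sides vanish unless $|Y|-|X|=d-1$ and $|Y'|-|X'|=d+1$. In that case

$$
B(X;t,Y)\,B(t,X';Y')=B(X;Y)\,B(X';Y')\,\frac{\prod_b(t-Y_b)\prod_a(X'_a-t)}{\prod_a(X_a-t)\prod_b(t-Y'_b)}
$$

is $O(t^{-2})$ at infinity, so its residues sum to zero. We may take all points distinct. Then

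$$
\operatorname*{Res}_{t=X_a}B(X;t,Y)=(-1)^{a}B(X_{\hat a};Y),\qquad
\operatorname*{Res}_{t=Y'_b}B(t,X';Y')=(-1)^{b-1}B(X';Y'_{\hat b}).
$$

For $a=b=1$ these follow by cancelling factors, and the other cases follow by alternation. Summing the residues gives (E). ∎

We say that a term of (E) *moves* $X_a$ or $Y'_b$.

### 2.2 Family I

Take two copies $(u,v)$ and $(u',v')$ of the integration variables. Apply (E) for $B_n$ to the four lists

$$
(x,u),\qquad (y,v),\qquad u',\qquad (t,v'),
$$

where $|x|=k$ and $|y|=k-1$. Integrate over both copies. The terms that move $x_a$ or $t$ give the two sides of (L).

Up to sign, the term that moves $u_i$ is

$$
B(x,u_{\hat i};\,y,v)\;B(u_i,u';\,t,v').
$$

It is odd under $u_i\leftrightarrow u_i'$. These two variables have the same weight $g_i$, so the integral is zero. Likewise, the term that moves $v_j'$ is odd under $v_j\leftrightarrow v'_j$ and has integral zero. This proves (L). ∎

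### 2.3 Family II

Colour the variables $x,y,z$ white and $\xi,\eta,w$ black. Define

$$
\mathcal B(x,\eta;\,y,\xi)=B_d(x;y)\,B_d(\xi;\eta),
$$

and extend $\mathcal B$ by alternation to any ordering of its two coloured lists. Then (3) reads

$$
W(X;Y)=\sum_{N\ge0}\frac1{N!}\int\mathcal B(X,w;\,Y,z)\,d\mu^{N},
$$

where at most one $N$ contributes.

The function $\mathcal B$ also satisfies (E), one colour at a time. To see this, note that both sides of (E) are alternating in each list, so we may put the white entries $x,y,x',y'$ first. The white moves give (E) for $B_d$, times a common factor. The black moves give (E) for $B_d$ read from right to left, times $B_d(x;y)B_d(x';y')$. They carry the extra sign $(-1)^{|x|+|x'|}$ on the left and $(-1)^{|y|+|y'|}$ on the right. These signs agree whenever the common factor is nonzero.

Now take $N$ pairs $(z_i,w_i)$ and $N'$ pairs $(z_j',w_j')$. Apply (E) for $\mathcal B$ to

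$$
(X,w),\qquad (Y,z),\qquad w',\qquad (t,z').
$$

Integrate, divide by $N!\,N'!$, and sum over $N,N'$. Only finitely many terms are nonzero. Again the terms that move $X_a$ or $t$ give the two sides of (L).

Every other term splits one pair between the two copies. Bring the partner of the moved variable to the front of its list. The term on the left that moves $w_i$ becomes

$$
-\mathcal B(X,w_{\hat i};\,z_i,Y,z_{\hat i})\;\mathcal B(w_i,w';\,t,z'),
$$

and the term on the right that moves $z'_j$ becomes

$$
-\mathcal B(X,w;\,z'_j,Y,z)\;\mathcal B(w'_j,w'_{\hat j};\,t,z'_{\hat j}).
$$

Rename the split pair $(z_0,w_0)$. The choice of $i$ turns $1/N!$ into $1/(N-1)!$, and the choice of $j$ turns $1/N'!$ into $1/(N'-1)!$. On each side these terms therefore add up to

$$
-\int W(X;\,z_0,Y)\,W(w_0;t)\,d\mu(z_0,w_0).
$$

They cancel. This proves (L), and with it the theorem. ∎

## 3. Arbitrary numbers of sources

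As in [KG], we add auxiliary sources. We then remove them one at a time by taking leading coefficients.

Applied to an integral, $[t^j]$ means: expand the rational integrand at $t=\infty$, take the coefficient of $t^j$, and integrate. We write $[(-t)^j]=(-1)^j[t^j]$.

**Corollary 1 (Family I).** *Let $m=|k_1-k_2|$ and $\max(k_1,k_2)\ge1$. With $j$ running through $m,\dots,1$,*

$$
C^{k_2-1}W(x;y)=(-1)^{mN_1}\det\begin{pmatrix}W(x_a;y_b)\\ [t^{-n-j}]\,W(t;y_b)\end{pmatrix}\qquad(k_1\le k_2),
$$

$$
C^{k_1-1}W(x;y)=(-1)^{mN_2}\det\Big(\,W(x_a;y_b)\ \Big|\ [(-t)^{n-j}]\,W(x_a;t)\Big)\qquad(k_1\ge k_2).
$$

**Corollary 2 (Family II).** *For any $N\ge0$ and any nonempty collection of sources, choose $d\ge0$ such that*

$$
m=d-N+k_1-k_2\ge0,\qquad m'=d-N+l_1-l_2\ge0 .
$$

*Form the matrix in (5) with $y$ replaced by $(y,t_m,\dots,t_1)$ and $\eta$ by $(\eta,s_{m'},\dots,s_1)$. Apply $[(-t_j)^{d-j}]$ to the column of $t_j$ and $[(-s_j)^{d-j}]$ to the row of $s_j$. The resulting matrix $A$ satisfies*

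$$
C^{k_1+l_2+m'-1}\,V_N(x;y;\xi;\eta)=(-1)^{(k_2+m)(l_2+m')+N(m+m')}\det A .
$$

*Proof of both corollaries.* Appending a source $t$ multiplies the integrand by a ratio of linear factors in $t$. Its leading term gives

$$
\begin{aligned}
W(x;y)&=(-1)^{N_1}\,[t^{|x|-|y|-n}]\;W(x,t;\,y),\\
W(x;y)&=(-1)^{N_2}\,[(-t)^{|y|-|x|+n}]\;W(x;\,y,t),\\
V_N(x;y;\xi;\eta)&=(-1)^{N}\,[(-t)^{|y|-|x|+N}]\;V_N(x;\,y,t;\,\xi;\eta),
\end{aligned}
$$

and the analogue of the last line for $\eta$.

Suppose first that the weights have compact support. Then these coefficients are ordinary Laurent coefficients of the integrals. Append large auxiliary sources until (4) or (5) applies, and remove them, last one first, by the rules above. Each occurs in only one row or column, so its coefficient is taken in that row or column. This gives the stated formulas.

For general weights, restrict them to a ball and let its radius tend to infinity in the final identity. Its integrals converge absolutely (§4.1), so dominated convergence applies. ∎

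Corollary 1 is [KG, (4.11), (4.12)], with one correction. The derivative $(t^2\partial_t)^{j-1}|_{t=\infty}$ used there equals $(-1)^{j-1}(j-1)!\,[t^{1-j}]$. The right sides printed there must therefore be divided by $\prod_{j=1}^m(j-1)!$. For example, when $N_1=N_2=k_1=0$ and $k_2=3$, the printed formula gives $2$ instead of $1$.

Corollary 2 makes explicit the general case described in words after [KG, (4.35)]. When $d=0$ is allowed, we have $C=1$, $V_{-1}=0$, $V_0(x_a;t)=1/(x_a-t)$, and $[(-t)^{-j}](x_a-t)^{-1}=(-x_a)^{j-1}$. Reversing the order of the auxiliary rows and columns absorbs these alternating signs, so

$$
V_N=(-1)^{k_1l_1+N(k_2+l_2+1)}\det\begin{pmatrix}
0&0&(\xi_b-\eta_a)^{-1}\\
0&0&(\xi_b^{\,a-1})_{a\le m'}\\
(x_a-y_b)^{-1}&(x_a^{\,b-1})_{b\le m}&V_1(x_a;\xi_b)
\end{pmatrix}.
$$

This is [KG, (4.36)].

## 4. Complements

### 4.1 Convergence

Our precise hypothesis is that the following integrals converge absolutely.

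* **Family I.** The integrals
$$
\int\frac{df_j(v)}{x_a-v},\qquad \int\frac{dg_i(u)}{u-y_b},\qquad \iint\frac{dg_i(u)\,df_j(v)}{u-v},
$$
the moments of the $f_j$ of degree less than $\max(n,\,n+k_2-k_1)$, and the moments of the $g_i$ of degree less than $\max(-n,\,k_1-k_2-n)$.

* **Family II.** The integrals $\int\phi(z)\psi(w)\,d\mu$, where $\phi$ is $1/(x_a-z)$ or $z^i$, and $\psi$ is $1/(\xi_b-w)$ or $w^j$, with $0\le i,j<d$.

When $N_1=N_2=0$ nothing is integrated, so the proof of Corollary 1 needs no convergence. It yields the Cauchy–Vandermonde formula as a by-product:

$$
B(X;Y)=\det\begin{pmatrix}(X_a-Y_b)^{-1}\\ e_m(Y_b)\end{pmatrix},\qquad e_m(t)=(t^{m-1},\dots,1)^T, \tag{6}
$$

for $m=|Y|-|X|\ge0$. The case $|X|>|Y|$ follows from $B(X;Y)=B(-Y;-X)$.

By (6), every integrand in §§2–3, including each single term of (E), is a finite linear combination of products of the integrands listed above, in disjoint integration variables. All our integrals therefore converge absolutely, which justifies integrating term by term.

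### 4.2 The entries in terms of moments

Kieburg and Guhr also express their determinants through moment matrices. To recover those forms it remains only to evaluate $C$ and the two-point entries. This is the classical calculation, and it is not used above. In this subsection $x,y,\xi,\eta$ are single points.

**Family I**, with $n\ge0$ as in [KG]. Let $F(x)$ be the row with entries $\int df_j(v)/(x-v)$. Let $G(y)$ be the column with entries $\int dg_i(u)/(u-y)$, followed by $e_n(y)$. Let $M$ be the matrix with columns $\int G\,df_j$. Integrating (6) gives

$$
C=\det M,\qquad
W(x;y)=\det\begin{pmatrix}(x-y)^{-1}&F(x)\\ G(y)&M\end{pmatrix}=\frac{C}{x-y}-F(x)\operatorname{adj}(M)\,G(y).
$$

If $C\ne0$, then $W(x;y)/C$ is the kernel [KG, (4.7)], so (4) becomes [KG, (4.3)]. Taking coefficients at infinity gives [KG, (4.13), (4.14)].

**Family II.** With $e=e_d$, put

$$
M=\int e(z)e(w)^T d\mu,\qquad F(x)=\int\frac{e(w)^T}{x-z}\,d\mu,\qquad F^*(\xi)=\int\frac{e(z)}{\xi-w}\,d\mu .
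$$

Then $C=\det M$ and

$$
\begin{aligned}
V_{d+1}(x;\xi)&=C\,V_1(x;\xi)-F(x)\operatorname{adj}(M)\,F^*(\xi),\\
V_{d-1}(y;\eta)&=e(\eta)^T\operatorname{adj}(M)\,e(y),\\
V_d(x;y)&=C/(x-y)-F(x)\operatorname{adj}(M)\,e(y),\\
V_d(\xi;\eta)&=C/(\xi-\eta)-e(\eta)^T\operatorname{adj}(M)\,F^*(\xi).
\end{aligned}
$$

The formula for $C$ and the first line follow from (6) and the ordinary Andréief identity

$$
\frac1{N!}\int\det[\phi_i(z_j)]\,\det[\psi_i(w_j)]\,d\mu^N=\det\Big[\int\phi_i(z)\psi_j(w)\,d\mu\Big],
$$

which is obtained by multiplying out the determinants. For the second line, first expand along the columns $e(y)$ and $e(\eta)$; the integrals are then the cofactors of $M$. For the third, antisymmetry lets us replace $B(\emptyset;w)/d!$ by $\prod_jw_j^{d-j}$, and we integrate (6) column by column as in Family I. The fourth line is symmetric to the third.

If $C\neq0$, the entries of (5) divided by $C$ are thus the kernels [KG, (4.26)–(4.29)], and (5) becomes [KG, (4.19)].
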